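\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ex}{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}
\title{Powers of the maximal ideal can be small without being Golod}
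\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete intersections $(R,\m)$ of embedding dimension four for which every projection $R\to R/\m^n$ with $n\gs2$ is a small homomorphism, although arbitrarily many of them are not Golod. Small projections that are not Golod also exist for standard graded monomial rings. As an application, we determine all the pairs of integers that occur as the Avramov index and the Golod index of a local ring.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring, and for $n\gs 2$ let $\rho_n:R\to R/\m^n$ be the projection. Write $P^R_M(t)=\sum_i\dim_k\Tor^R_i(M,k)t^i$ for the Poincar\'e series of a finitely generated module $M$. The change of rings spectral sequence gives a coefficientwise inequality
\begin{equation}\label{bound}
P^{R/\m^n}_k(t)\ \preccurlyeq\ \frac{P^R_k(t)}{1-t^2P^R_{\m^n}(t)},
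\end{equation}
and $\rho_n$ is a {\it Golod homomorphism} when the two sides agree. It is {\it small} when the induced map $\Tor^R(k,k)\to\Tor^{R/\m^n}(k,k)$ is injective. Levin \cite{Levin} proved that $\rho_n$ is Golod for all large $n$, and Avramov \cite{AvrSmall} showed that Golod homomorphisms are small.

To measure how large $n$ has to be, \c{S}ega \cite{Sega} introduced the {\it Avramov index} and the {\it Golod index}
\begin{align*}
A(R)&=\min\{a\gs1\mid \rho_n \text{ is small for all } n>a\},\\
G(R)&=\min\{g\gs1\mid \rho_n \text{ is Golod for all } n>g\},
\end{align*}
and she bounded them in terms of the regularity of the associated graded ring. One always has $A(R)\ls G(R)$. Smallness can be tested on a set of generators of the algebra $\Ext_R(k,k)$, whereas the Golod property is what computes the Poincar\'e series of $R/\m^n$. In this article we settle the question of whether the first condition suffices for the second.

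\begin{question}\label{mainq}
If $\rho_n$ is small, must it be Golod? In particular, is $A(R)=G(R)$ for every local ring $R$?
\end{question}

Several known results point to a positive answer. It is positive for $n=2$, see Remark \ref{two}. \c{S}ega \cite[6.7]{Sega} proved that a small homomorphism onto a Golod ring is Golod, so it is also positive whenever $R/\m^n$ is a Golod ring. By theorems of Rossi and \c{S}ega \cite{RossiSega} and of Christensen and Veliche \cite{CV}, this covers generic Artinian Gorenstein rings with $\m^4\ne0$, and all rings of embedding dimension two. Hoffmeier and \c{S}ega \cite{HS} studied both properties for low values of $n$, and related them to the degrees of the generators of $\Ext_R(k,k)$. To the best of our knowledge, no ring with $A(R)<G(R)$ has been recorded.

We show that the answer is negative, and that $G(R)$ is not bounded by any function of $A(R)$ and the embedding dimension. The following is a special case of Example \ref{ci} and Theorem \ref{exact}.

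\begin{ex}
Let $k$ be any field, let $s\gs 3$, and consider the Artinian complete intersection
\[
R=k[[x,y,z,w]]/(x^2-y^s,\ xy,\ z^2-w^s,\ zw).
\]
Then $\rho_n$ is small for every $n\gs2$, and it is Golod if and only if $n=2$ or $n>s$. Thus $A(R)=1$ and $G(R)=s$.
\end{ex}

The example also shows that the Golod property, unlike smallness, need not pass from $\rho_n$ to $\rho_{n+1}$.

In Section \ref{counter} we introduce a two-parameter family of complete intersections and find the powers that are small but not Golod. In Section \ref{list} we prove that all the other small powers in this family are Golod. These rings are not standard graded, and in Section \ref{graded} we use a different construction to show that $G(R)-A(R)$ is unbounded for standard graded monomial rings as well. In Section \ref{quests} we prove that a pair $(a,g)$ with $1\ls a\ls g$ has the form $(A(R),G(R))$ if and only if it differs from $(1,2)$, and we list some questions that remain open.

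\section{Examples of small powers that are not Golod}\label{counter}

Let $F$ be the acyclic closure of $k$ over $R$. It is a DG algebra, obtained from the Koszul complex $K^R$ by adjoining exterior and divided power variables of degree at least two, and it is a minimal free resolution of $k$ \cite[Section 6.3]{AvrInf}. The {\it order} of a nonzero element $c\in F$ is the largest $j$ such that $c\in\m^jF$. For standard graded algebras we use the same notation, with $\m$ the irrelevant ideal.

We need two facts about the algebra $\Tor^R(R/\m^n,k)=H(F/\m^nF)$, for which we refer to \cite{Levin,AvrSmall,AvrGolod}.
\begin{enumerate}
\item[(G1)] If $\rho_n$ is Golod, then it is small, and the product of any two classes in $H_{\gs1}(F/\m^nF)$ is zero.
\item[(G2)] Suppose that a $k$-basis of $H_{\gs1}(F/\m^nF)$ is represented by elements $c_i\in\m F$ with $c_ic_j\in\m^nF$ for all $i,j$. Then $\rho_n$ is Golod.
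\end{enumerate}
The second is the case of a trivial Massey operation whose higher values are all zero.

For $1\ls b\ls n$ we denote by
\[
\tau^R_{n,b}:\Tor^R_{\gs1}(R/\m^n,k)\longrightarrow\Tor^R_{\gs1}(R/\m^b,k)
\]
the natural map. It vanishes if and only if every $c\in F_{\gs1}$ with $\partial c\in\m^nF$ lies in $\m^bF+\partial F$. The next lemma is well known; part (b) is a form of a criterion of Rossi and \c{S}ega \cite{RossiSega}.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item If $\rho_n$ is small, then $\tau^R_{n,1}=0$, and $\rho_m$ is small for all $m\gs n$.
\item If $\tau^R_{n,b}=0$ for some $b\gs n/2$, then $\rho_n$ is Golod.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a comparison map from $F/\m^nF$ to the minimal free resolution $\overline F$ of $k$ over $R/\m^n$. Smallness means that this map is injective modulo $\m$. Cycles of positive degree in $\overline F$ lie in $\m\overline F$, so the same is true in $F/\m^nF$. The second assertion holds because $\rho_n$ factors through $\rho_m$.

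(b) Every class has a representative in $\m^bF$, so (G2) applies.
\end{proof}

\begin{remark}\label{two}
Taking $n=2$ and $b=1$, we see that $\rho_2$ is small if and only if it is Golod.
\end{remark}

To show that a map is not Golod, we multiply two cycles that involve disjoint sets of variables. De Stefani \cite{DS} used such a product of Koszul cycles to find a product of ideals that does not define a Golod ring. Here the cycles live in the acyclic closure, and we detect their product with the K\"unneth formula.

\begin{proposition}\label{square}
Let $(T,\p,k)$ be an Artinian local $k$-algebra or a standard graded $k$-algebra, and let $R=T\otimes_kT$. If $\tau^T_{n,b+1}\ne0$ for some $b$ with $2b<n$, then $\rho_n:R\to R/\m^n$ is not Golod.
\end{proposition}

\begin{proof}
Let $F$ be the acyclic closure over $T$, so that $D=F\otimes_kF$ is the one over $R$. Choose a homogeneous $c\in F_{\gs1}$ with $\partial c\in\p^nF$ whose class in $H(F/\p^{b+1}F)$ is nonzero. Then $c\otimes1$ and $1\otimes c$ are cycles in $D/\m^nD$. Since $n>2b$, we have $\m^n\subseteq\p^{b+1}\otimes T+T\otimes\p^{b+1}$. Hence there is a map of complexes
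\[
D/\m^nD\longrightarrow (F/\p^{b+1}F)\otimes_k(F/\p^{b+1}F).
\]
It sends the class of the product $(c\otimes1)(1\otimes c)$ to $[c]\otimes[c]\ne0$. We conclude by (G1).
\end{proof}

For complete intersections, smallness can be read off from the equations; compare \cite{HS}.

\begin{lemma}\label{cismall}
Let $(Q,\n,k)$ be a regular local ring and let $b\gs1$. Let $I$ be generated by a nonempty regular sequence in $\n^{b+1}$ that is linearly independent modulo $\n^{b+2}$. For $R=Q/I$ and $n\gs2$, the map $\rho_n$ is small if and only if $n>b$.
\end{lemma}

\begin{proof}
For ideals $J\subseteq\n^2$ there is an exact sequence, natural in $J$,
\[
0\longrightarrow\textstyle\bigwedge^2(\n/\n^2)\longrightarrow\Tor_2^{Q/J}(k,k)\longrightarrow J/\n J\longrightarrow0.
\]
If $n\ls b$, then $I/\n I\to\n^n/\n^{n+1}$ is zero, so $\rho_n$ is not injective on $\Tor_2$. If $n=b+1$, then $I/\n I\to\n^n/\n^{n+1}$ is injective. Therefore the algebra map $\Ext_{R/\m^{b+1}}(k,k)\to\Ext_R(k,k)$ is surjective in degrees at most two. Its target is generated in degrees one and two, because $R$ is a complete intersection \cite{Sjodin}. So the map is surjective, and $\rho_{b+1}$ is small. Lemma \ref{basic}(a) takes care of larger $n$.
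\end{proof}

\begin{example}\label{ci}
Let $k$ be a field, let $b\gs1$ and $s\gs2b+1$, and put $N=s-b+1$. Consider
\[
R_{b,s}=k[[x,y,z,w]]/(x^{b+1}-y^N,\ x^by,\ z^{b+1}-w^N,\ z^bw).
\]
Then $\rho_n$ is small if and only if $n>b$, and it is not Golod for $2b<n\ls s$.
\end{example}

\begin{proof}
We have $R_{b,s}=T\otimes_kT$, where
\[
T=k[[x,y]]/(x^{b+1}-y^N,\ x^by).
\]
Let $\p$ be the maximal ideal of $T$. Since $N\gs b+2$, Lemma \ref{cismall} applies to both $T$ and $R_{b,s}$, and gives the claim on smallness. For $b<n\ls s$ the map $\tau^T_{s,b+1}$ factors through $\tau^T_{n,b+1}$. By Proposition \ref{square}, it is therefore enough to prove that $\tau^T_{s,b+1}\neq0$.

By Tate's theorem \cite{Tate}, the acyclic closure over $T$ is $F=T\langle e_x,e_y,Y_1,Y_2\rangle$, where $\partial e_x=x$, $\partial e_y=y$, and
\[
\partial Y_1=\zeta_1:=x^be_x-y^{N-1}e_y,\qquad \partial Y_2=\zeta_2:=x^{b-1}ye_x.
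\]
The element $c=\zeta_2Y_1\in F_3$ satisfies $\partial c=x^{b-1}y^Ne_xe_y\in\p^sF$.

Suppose that $c$ is a boundary modulo $\p^{b+1}F$. A basis of $F_4$ consists of $Y_1^{(2)}$, $Y_1Y_2$, $Y_2^{(2)}$, $e_xe_yY_1$ and $e_xe_yY_2$, and we have $e_xe_y\zeta_i=0$. So there are $r_1,\ldots,r_5\in T$ such that, modulo $\p^{b+1}F$,
\[
\zeta_2Y_1\equiv\bigl(r_1\zeta_1+r_2\zeta_2+r_4\partial(e_xe_y)\bigr)Y_1+\bigl(r_2\zeta_1+r_3\zeta_2+r_5\partial(e_xe_y)\bigr)Y_2.
\]
The first Koszul homology of $T/\p^{b+1}=k[x,y]/(x,y)^{b+1}$ is $(x,y)^{b+1}/(x,y)^{b+2}$. The classes of $\zeta_1$ and $\zeta_2$ correspond to $x^{b+1}$ and $x^by$, so they are linearly independent. Comparing coefficients of $Y_1$ gives $r_2\equiv1$ modulo $\p$, while comparing coefficients of $Y_2$ gives $r_2\equiv0$. This is a contradiction.
\end{proof}

\begin{remark}
For $b=1$, rings like $T$ are familiar examples in which the Ext algebra is generated in degree one while the associated graded ring is not quadratic; see \cite{Sega,SegaLin}. The ring $T$ has embedding dimension two, so it cannot itself answer Question \ref{mainq}.
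\end{remark}

\section{The Golod powers in Example \ref{ci}}\label{list}

To prove that the remaining maps are Golod, we need representatives for all the homology classes. We get them from the normal form of a filtered complex, as in \cite{Bar}.

Let $(T,\p,k)$ be an Artinian local $k$-algebra with acyclic closure $F$. A {\it normal basis} of $F$ is a homogeneous $k$-basis of the form $\{1\}\cup\{u,\partial u\mid u\in\mathcal U\}$ such that each $\p^jF$ is spanned by a subset of it. We say that $u\in\mathcal U$ has {\it type} $(\beta,\delta)$ if $u$ has order $\beta$ and $\partial u$ has order $\delta$. The {\it gap} of $u$ is $\delta-\beta$. It is positive because $F$ is minimal.

\begin{lemma}\label{normal}
A normal basis exists. For any normal basis, the elements $u\in\mathcal U$ whose type satisfies $\beta<n\ls\delta$ represent a basis of $H_{\gs1}(F/\p^nF)$.
\end{lemma}

\begin{proof}
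For $i\gs1$, the space $Z_{i-1}=\partial F_i$ carries two finite filtrations, $Z_{i-1}\cap\p^jF$ and $\partial(\p^jF_i)$. Any two finite filtrations of a vector space admit a common adapted basis. Choose one, and for each of its elements choose a preimage $u\in F_i$ of the largest possible order. The exact sequences
\[
0\longrightarrow Z_i\cap\p^jF\longrightarrow\p^jF_i\longrightarrow\partial(\p^jF_i)\longrightarrow0,
\]
together with $Z_0=\p$, show that the resulting basis is normal. A normal basis splits the filtered complex $F$ into $k\cdot1$ and the complexes $ku\to k\,\partial u$, which gives the second claim.
\end{proof}

The {\it linear part} $\lin F$ is $\bigoplus_j\p^jF/\p^{j+1}F$, with the differential induced by $\partial$ that raises $j$ by one. If $u$ has type $(\beta,\delta)$ and gap at least two, then the initial forms of $u$ and $\partial u$ are nonzero homology classes of $\lin F$, of orders $\beta$ and $\delta$.

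\begin{theorem}\label{exact}
For the ring $R=R_{b,s}$ of Example \ref{ci} and $n\gs2$, the map $\rho_n$ is Golod if and only if $b<n\ls2b$ or $n>s$. In particular, $A(R)=b$ and $G(R)=s$.
\end{theorem}

\begin{proof}
The condition is necessary by Example \ref{ci} and (G1). For the converse we keep the notation $T,\p,F,N$ from the proof of that example, and we fix a normal basis of $F$.

\smallskip
{\it Step 1: the types that occur in $F$.} The ring $T$ has length $bN+b+1$, which is the intersection multiplicity of its two equations. Also $y^{N+1}=x^{b+1}y=0$ in $T$. Comparing lengths, we get
\[
\gr T=k[x,y]/(x^{b+1},\ x^by,\ y^{N+1}).
\]
This ring has relations of degrees $b+1$ and $N+1$, and its socle is spanned by $x^b$ and $x^{b-1}y^N$. So its Koszul homology is concentrated in orders $0,b,N,s$. Filter $\lin F$ by the degree in $Y_1,Y_2$. The quotients are direct sums of shifted copies of the Koszul complex of $\gr T$, so $H(\lin F)$ is concentrated in the same orders.

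The map $T\to T/\p^{b+1}$ is small. By Lemmas \ref{basic}(a) and \ref{normal}, every type $(0,\delta)$ has $\delta\ls b$. Hence the only possible types with gap at least two are $(0,b)$, $(b,N)$, $(b,s)$ and $(N,s)$. Call $u$ {\it exceptional} if its type is $(b,N)$ or $(b,s)$. Since $s-N<N$, we obtain:
\begin{enumerate}
\item[$(*)$] If the gap of $u$ exceeds its order, then either $u$ is exceptional, or it has type $(0,\delta)$ with $\delta\ls b$.
\end{enumerate}

\smallskip
{\it Step 2: the choice of the exceptional elements.} Let $\fc=(x^b)+\p^{N-1}$. From the monomial presentation
\[
T/\p^N=k[x,y]/\bigl((x^{b+1},x^by)+(x,y)^N\bigr)
\]
we read off
\[
\fc\subseteq\p^b,\qquad \fc\p\subseteq\p^N,\qquad (\p^N:y)=\fc.
\]
Let $u$ be exceptional, and write $u=x^bc_1+yc_2$ with $c_2\in\p^{b-1}F$. Both $\partial u$ and $x^b\partial c_1$ lie in $\p^NF$. So $y\,\partial c_2\in\p^NF$, that is, $\partial c_2\in\fc F$. It follows that
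\[
u-\partial(e_yc_2)=x^bc_1+e_y\partial c_2\in\fc F.
\]
The boundary $\partial(e_yc_2)$ lies in $\p^bF$, so subtracting it from $u$ gives another normal basis with the same types. We may thus assume that all exceptional elements lie in $\fc F$.

\smallskip
{\it Step 3: a normal basis of $D=F\otimes_kF$.} Let $u,u'\in\mathcal U$ have types $(\beta,\delta)$ and $(\beta',\delta')$, and let $\lambda$ be the smaller of the two gaps. Suppose that $\lambda$ is the gap of $u$; the other case is symmetric. The four tensors formed from $u,\partial u$ and $u',\partial u'$ span a filtered direct summand of $D$. This summand has a basis adapted to the filtration, consisting of the two elements
\begin{align*}
u\otimes u'&\quad\text{of order }\beta+\beta'\text{ and gap }\lambda,\\
u\otimes\partial u'&\quad\text{of order }\beta+\delta'\text{ and gap }\lambda,
\end{align*}
and their differentials. Adding the elements $u\otimes1$ and $1\otimes u$, we get a set $\mathcal V$ that defines a normal basis of $D$.

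Fix $n>b$, and let $\mathcal V_n\subseteq\mathcal V$ be the set of representatives for $H_{\gs1}(D/\m^nD)$ given by Lemma \ref{normal}. Call $v\in\mathcal V_n$ {\it low} if its order is less than $n/2$. For such an element, the gap exceeds the order, and $\partial v$ has order greater than $b$.

We claim that a low element has the form $u\otimes1$, $1\otimes u$ or $u\otimes u'$, with $u$ and $u'$ exceptional. For $u\otimes1$ and $1\otimes u$ this is $(*)$. An element $u\otimes\partial u'$ is never low, since $\beta+\delta'\gs\lambda$. If $u\otimes u'$ is low, then $\lambda>\beta+\beta'$, so $(*)$ applies to both factors. If one factor had order zero, then $\lambda\ls b$. The other would then have order less than $b$, hence zero, and $\partial(u\otimes u')$ would have order $\lambda\ls b$. This is impossible, and the claim follows.

\smallskip
{\it Step 4: the products.} If there is no low element, then $\rho_n$ is Golod by (G2). This is the case for $b<n\ls2b$, because exceptional elements have order $b$.

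Now let $n>s$, and suppose that a low element exists. Since $\p^{s+1}=0$, no element $u\otimes1$ or $1\otimes u$ belongs to $\mathcal V_n$. So every low element is of the form $u\otimes u'$. It has order $2b$, it lies in $(\fc\otimes\fc)D$, and its differential has order at most $b+s$. Therefore $4b<n\ls b+s$, and all the elements of $\mathcal V_n$ have order at least $2b$. By Step 2,
\[
(\fc\otimes\fc)\,\m\subseteq\p^N\otimes\p^b+\p^b\otimes\p^N\subseteq\m^{s+1}.
\]
Thus the product of a low element with any element of $\mathcal V_n$ lies in $\m^{s+2b}D\subseteq\m^nD$. A product of two elements that are not low lies in $\m^nD$ as well. By (G2), the map $\rho_n$ is Golod.
\end{proof}

\section{Standard graded examples}\label{graded}

In Example \ref{ci}, the term $y^N$ is what allows an element of small order to have a differential of large order. In this section we obtain the same effect with homogeneous equations. The point is that the edge ideal of a heptagon has a syzygy involving all seven variables, while those in its linear strand involve at most three.

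\begin{example}\label{hept}
Let $k$ be a field and let $q\gs2$. With indices taken modulo $7$, consider the standard graded ring
\[
R=k[x_1,\ldots,x_7,y_1,\ldots,y_7]/(x_i^qx_{i+1}^q,\ y_i^qy_{i+1}^q\mid 1\ls i\ls7).
\]
Then $\rho_n$ is small for all $n\gs3q-1$. It is Golod for $3q-1\ls n\ls4q-2$, and it is not Golod for $6q-3\ls n\ls7q-5$. In particular, $G(R)-A(R)\gs4q-3$.
\end{example}

For instance, when $q=2$, the maps $\rho_5$ and $\rho_6$ are Golod, while $\rho_9$ is small and not Golod. The proof rests on the following statement.

\begin{proposition}\label{roots}
Let $S=k[X_1,\ldots,X_m]$, and let $B$ be a quotient of $S$ by quadratic monomials such that $\Tor^S_{j-1}(B,k)_j=0$ for all $j\gs4$. For $q\gs2$ set $T=B\otimes_Sk[x_1,\ldots,x_m]$, where $X_i\mapsto x_i^q$, and give $T$ the standard grading.
\begin{enumerate}[(a)]
\item $\tau^T_{n,2q-1}=0$ for all $n\gs3q-1$.
\item If $\Tor^S_5(B,k)_7\ne0$, then $\tau^T_{7q-5,3q-1}\ne0$.
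\end{enumerate}
\end{proposition}

\begin{proof}
We first describe the acyclic closure over $T$. Let $U$ be the graded acyclic closure of $k$ over $B$. As a module over the Koszul complex, $U=K^B\otimes_kC$, where $C$ is spanned by the monomials in the variables of degree at least two. Say that an element of $U$ has {\it level} $\sigma$ if its coefficients lie in $B_\sigma$. The algebra $B$ is Koszul \cite{Fro}, so $\partial$ raises the level by exactly one.

Let $\epsilon_i$ and $e_i$ be the exterior variables of $K^B$ and $K^T$. The rule $X_i\mapsto x_i^q$, $\epsilon_i\mapsto x_i^{q-1}e_i$ defines a map of DG algebras $K^B\to K^T$. It is a quasi-isomorphism, because $k[x_1,\ldots,x_m]$ is free over $S$. It identifies $K^B$ with the component of degree zero for the natural $(\ZZ/q)^m$-grading of $K^T$. Hence
\[
F=K^T\otimes_{K^B}U=K^T\otimes_kC
\]
resolves $k$ over $T$, and $U$ is a direct summand of the complex $F$. Let $\p$ be the irrelevant ideal of $T$. Since $\partial(1\otimes C)\subseteq\p^qF$, the resolution $F$ is the acyclic closure over $T$, and $\lin F$ is $K^T\otimes_kC$ with the Koszul differential alone.

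An element of $K^B$ of internal degree $j$ and level $\sigma$ has $\p$-adic order
\begin{equation}\label{order}
q\sigma+(q-1)(j-\sigma)=(q-1)j+\sigma.
\end{equation}
The projection of $F$ onto $U$, and the projections of $U$ onto its levels, preserve each $\p^rF$.

Let $U'\subseteq U$ be spanned by the tensors $a\otimes\gamma$ with $a\in K^B$ of internal degree at least four. It is a subcomplex, and it is contained in $\p F$. By \eqref{order}, every element of level one in $U\cap\p^{3q-1}F$ lies in $U'$. We will use the following fact.
\begin{enumerate}
\item[$(\dagger)$] Let $c\in U'$ have level one. If $\partial c\in K^B\otimes1$, then $c\in\partial U'+K^B\otimes1$. If $\partial c=0$, then $c\in\partial U'$.
\end{enumerate}
To prove it, write $c=\sum a_\gamma\otimes\gamma$ in the monomial basis of $C$, and let $r$ be the largest homological degree of a monomial that occurs. Assume that $r>0$ or that $\partial c=0$. Then each $a_\gamma$ with $|\gamma|=r$ is a Koszul cycle of level one, whose components have internal degree at least four. By the hypothesis on $B$, we have $a_\gamma=\partial a'_\gamma$, with $a'_\gamma$ of level zero and of the same internal degrees. Subtracting $\partial\bigl(\sum_{|\gamma|=r}a'_\gamma\otimes\gamma\bigr)$ from $c$ removes the monomials of degree $r$. The result still lies in $U'$ and has level one. Induction on $r$ proves $(\dagger)$.

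\smallskip
(a) Let $c\in F_i$, with $i\gs1$ and $\partial c\in\p^nF$. We first show that $c\in\p F$. The component $c_0$ of order zero is a cycle of $\lin F$, so $c_0\in1\otimes C$. Let $c'$ be the component of $c$ in $U$ of level zero. Then $c'\equiv c_0$ modulo $\p F$. The cycle $\partial c'$ has level one and lies in $\p^{3q-1}F$, so it lies in $U'$. By $(\dagger)$, there is $c''\in U'$ with $\partial c'=\partial c''$. Now $c'-c''$ is a cycle of positive degree in $F$, so it belongs to $\p F$. Since $c''\in\p F$, we get $c_0=0$.

Suppose next that $c$ has order $\beta$, with $0<\beta<2q-1$. As $\beta+1<n$, the initial form of $c$ is a cycle of $\lin F$. Nonzero classes in $H_{\gs1}(K^B)$ have $j\gs2$ and $\sigma\gs1$. By \eqref{order}, the complex $\lin F$ is then exact in order $\beta$. So we can increase the order of $c$ by subtracting a boundary. Repeating this, we obtain $c\in\p^{2q-1}F+\partial F$.

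\smallskip
(b) Choose a cycle $\zeta\in K^B_5$ of internal degree seven that is not a boundary in $K^B$. It has level two, hence order $7q-5$. Since $U$ is a resolution, $\zeta=\partial c$ for some $c\in U_6$ of level one. This element $c$ is a cycle modulo $\p^{7q-5}F$.

Suppose that $c=\partial a+c'$ with $c'\in\p^{3q-1}F$. After projecting, we may assume that $c'$ lies in $U$ and has level one. Then $c'\in U'$ and $\partial c'=\zeta$. By $(\dagger)$, the cycle $\zeta$ is a boundary in $K^B$, contrary to its choice. Thus $\tau^T_{7q-5,3q-1}[c]\ne0$.
\end{proof}

\begin{proof}[Proof of Example \ref{hept}]
Let $\Gamma$ be a heptagon or a disjoint union of two heptagons. Let $B$ be the quotient of $S$ by the edge ideal of $\Gamma$, and let $\Delta$ be the complex of independent sets of $\Gamma$. Hochster's formula \cite{Hoch} states that
\[
\Tor^S_i(B,k)_j\cong\bigoplus_{|J|=j}\widetilde H^{\,j-i-1}(\Delta_J;k),
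\]
where $\Delta_J$ is the subcomplex induced on the vertex set $J$. If $\Delta_J$ is disconnected, then $J$ splits into two nonempty parts that are completely joined in $\Gamma$. This forces $|J|\ls3$, because the vertices of $\Gamma$ have degree two and $\Gamma$ has no four-cycle. So Proposition \ref{roots} applies to $B$.

For two heptagons, the ring $T$ of the proposition is $R$. Part (a) and Lemma \ref{basic}(b) show that $\rho_n$ is Golod for $3q-1\ls n\ls4q-2$. By (G1) and Lemma \ref{basic}(a), it is small for all $n\gs3q-1$.

For one heptagon, we have $R=T\otimes_kT$. The complex $\Delta$ is connected and two-dimensional, with $7$ vertices, $14$ edges and $7$ triangles. Its Euler characteristic is zero, so $\widetilde H^1(\Delta;k)\ne0$ and $\Tor^S_5(B,k)_7\ne0$. By part (b), $\tau^T_{n,3q-1}\ne0$ for $3q-1\ls n\ls7q-5$. Proposition \ref{square}, with $b=3q-2$, shows that $\rho_n$ is not Golod for $6q-3\ls n\ls7q-5$.
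\end{proof}

\section{Values of the indices and further questions}\label{quests}

Fiber products allow us to combine the examples.

\begin{proposition}\label{fiber}
Let $(R_1,\m_1,k)$ and $(R_2,\m_2,k)$ be local rings, and let $R=R_1\times_kR_2$. Then $\rho_n$ is small (respectively, Golod) for $R$ if and only if it is small (respectively, Golod) for both $R_1$ and $R_2$.
\end{proposition}

\begin{proof}
We have $\m^n=\m_1^n\oplus\m_2^n$ and $R/\m^n=R_1/\m_1^n\times_kR_2/\m_2^n$. The two projections exhibit the Ext algebra of a fiber product as the coproduct of the Ext algebras of its factors \cite{Moore}. A coproduct of two maps of connected graded algebras is surjective if and only if both maps are. This proves the statement on smallness.

By Dress and Kr\"amer \cite{DK}, for every finitely generated $R_i$-module $M$ we have
\[
\frac1{P^R_k}=\frac1{P^{R_1}_k}+\frac1{P^{R_2}_k}-1,\qquad \frac{P^R_M}{P^R_k}=\frac{P^{R_i}_M}{P^{R_i}_k}.
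\]
Therefore the power series
\[
\Phi(R)=\frac1{P^{R/\m^n}_k}-\frac{1-t^2P^R_{\m^n}}{P^R_k}
\]
satisfies $\Phi(R)=\Phi(R_1)+\Phi(R_2)$. For any local ring, $\Phi$ vanishes exactly when $\rho_n$ is Golod. Otherwise its first nonzero coefficient is positive, by \eqref{bound}. So $\Phi(R)=0$ if and only if $\Phi(R_1)=\Phi(R_2)=0$.
\end{proof}

\begin{theorem}\label{pairs}
Let $k$ be a field, and let $a,g$ be positive integers. There is a local ring $R$ with residue field $k$ such that $A(R)=a$ and $G(R)=g$ if and only if $a\ls g$ and $(a,g)\ne(1,2)$. The ring can be chosen Artinian, of embedding dimension at most five.
\end{theorem}

\begin{proof}
The inequality $a\ls g$ is necessary by (G1). If $A(R)=1$, then $\rho_2$ is Golod by Remark \ref{two}, so $G(R)\ne2$.

Conversely, let $H_a=k[[v]]/(v^{a+1})$. For this ring, $\rho_n$ is the identity when $n>a$, and it is not small when $2\ls n\ls a$, by Lemma \ref{cismall}. This settles the case $a=g$. In the remaining cases $g\gs3$, and we take $R=R_{1,g}\times_kH_a$. By Theorem \ref{exact} and Proposition \ref{fiber}, we have $A(R)=a$ and $G(R)=g$.
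\end{proof}

The Golod property can also be lost and regained any number of times within the range where $\rho_n$ is small.

\begin{corollary}
Let $a\gs1$, and let $\Sigma$ be any set of odd integers $m$ with $a<m\ls2a+1$. There is an Artinian local ring $R$ with $A(R)=a$ such that, for $n>a$, the map $\rho_n$ is Golod if and only if $n\notin\Sigma$.
\end{corollary}

\begin{proof}
By Theorem \ref{exact}, for the ring $R_{b,2b+1}$ and $n>b$, the map $\rho_n$ fails to be Golod only when $n=2b+1$. Take the fiber product of $H_a$ with the rings $R_{b,2b+1}$ for $2b+1\in\Sigma$, and apply Proposition \ref{fiber}.
\end{proof}

We end with two questions that our examples do not decide. As recalled in the Introduction, Question \ref{mainq} has a positive answer in embedding dimension two. Example \ref{ci} has embedding dimension four.

\begin{question}
If $R$ has embedding dimension three and $\rho_n$ is small, is $\rho_n$ Golod?
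\end{question}

For the rings $R_{1,s}$, the Avramov index stays equal to one while the Golod index grows. Example \ref{hept} does not give a graded analogue of this, because our bounds for both indices grow linearly with $q$.

\begin{question}
For standard graded algebras, is $G(R)$ bounded by a function of $A(R)$? If so, can the function be taken linear?
\end{question}

\end{document}
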